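\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tors}{\mathrm{tors}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Reduced norms on quadrics and indecomposable algebras]
{Reduced Norms on Quadrics and Indecomposable Algebras of Degree $8$ and Exponent $2$}
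\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Barry's theorems on indecomposable algebras of degree $8$ and exponent $2$ over fields of $2$-cohomological dimension $3$, and over rational function fields in one variable over fields of $u$-invariant $8$. The Chow group computations of the original proofs are replaced by unique factorization in the coordinate ring of a quadric. The main step is a norm theorem, proved with Hilbert's syzygy theorem and linear algebra: for a $9$-dimensional form with split even Clifford algebra, a homogeneous prime that splits a division algebra is a constant multiple of a reduced norm.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field of characteristic not $2$. A central simple $F$-algebra is \emph{indecomposable} if it is not a tensor product of two central simple $F$-algebras of smaller degree. By a theorem of Albert, algebras of degree $4$ and exponent $2$ are biquaternion algebras. An algebra $A$ of degree $8$ and exponent $2$ is therefore indecomposable exactly when its Brauer class $[A]$ is not a sum of three quaternion classes. Amitsur, Rowen and Tignol \cite{ART79} showed that this can happen. Karpenko \cite{Kar98} showed that it happens whenever the Chow group $\CH^2(\SB(A))$ of the Severi--Brauer variety has nonzero torsion.

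Barry \cite{Bar14} found such algebras over fields of $2$-cohomological dimension $3$, the least possible value. He enlarges the base field by a tower of function fields of quadrics, and the difficulty is to show that the obstruction to decomposability survives each step. This is settled in Merkurjev's appendix to \cite{Bar14}, which studies $\CH^2$ of a product of two varieties. It uses Rost's spectral sequence, the $K$-cohomology and the group $\CH^2$ of quadrics, Panin's computation of the $K$-theory of homogeneous varieties, and the Riemann--Roch theorem. Related results in characteristic $2$ are in \cite{BCL,LL26,QT26}. According to \cite[\S 5]{LL26}, an example in cohomological dimension $3$ is also constructed by Sivatski \cite{Siv22}; we know that paper only through this account.

Our purpose is to prove Barry's theorems without the appendix. The obstruction is a degree $3$ cohomology class $\xi$ that is not of the form $(c)\cdot[A]$ with $c\in F^\times$. Suppose that $\xi=(f)\cdot[A]$ over the function field of a quadric, and factor $f$ in the homogeneous coordinate ring. Taking residues, one sees that each prime with odd exponent splits $A$. For the quadrics needed to reach cohomological dimension $3$, we show that such a prime is a constant times a reduced norm (Proposition \ref{norm}). Reduced norms annihilate $[A]$, so $f$ may be replaced by a constant, and this is a contradiction.

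\subsection*{Statement of main results}
The following are Theorems 1.1--1.3 of \cite{Bar14}. We write $u(F)$ for the supremum of the dimensions of anisotropic quadratic forms over $F$. The first theorem is easy, and we have nothing to add to its proof.

\begin{theorem}\label{thmA}
If $u(F)\le 8$, every central simple $F$-algebra of degree $8$ and exponent $2$ is decomposable.
\end{theorem}

\begin{theorem}\label{thmB}
Let $A$ be a central simple $F$-algebra of degree $8$ and exponent $2$, and let $K=F(\sqrt a)$ be a quadratic subfield of $A$ that lies in no quaternion subalgebra. There is a field extension $\M/F$ with $u(\M)=8$ such that, over the rational function field $\M(t)$, the division algebra in the Brauer class of $A_{\M(t)}\otimes(a,t)$ has degree $8$ and exponent $2$ and is indecomposable.
\end{theorem}

The principal result is the third.

\begin{theorem}\label{thmC}
Let $A$ be a central simple $F$-algebra of degree $8$ and exponent $2$. If $\CH^2(\SB(A))_\tors\ne0$, then $A$ stays indecomposable over some field extension $\M/F$ with $cd_2(\M)=3$.
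\end{theorem}

Theorem \ref{thmC} is proved in Sections \ref{secnorm} and \ref{secC}. Like the original proof, ours uses Merkurjev's tower of fields \cite{Mer92} and the theorems of Peyre and Karpenko on $\CH^2(\SB(A))$. In place of the appendix it needs only commutative algebra and Arason's injectivity theorem for $H^3$. Theorem \ref{thmB} is proved by the same factorization argument in Sections \ref{secinv} and \ref{secB}. There the quadrics are arbitrary, and we also use the known unramified $H^3$ of a quadric.

Several ideas are borrowed. That a split Clifford algebra is the relevant hypothesis, and that it acts through $K_0$, is Merkurjev's observation \cite[A.3, A.4]{Bar14}. Lemma \ref{filtration} is an elementary piece of the correspondence between modules on a quadric and Clifford modules, due to Swan \cite{Swa85} and Buchweitz--Eisenbud--Herzog \cite{BEH87}; compare also Tignol's proof of index reduction \cite{Tig90}. Proposition \ref{norm} is an analogue of Knebusch's norm theorem \cite{Kne73}. The invariant in Lemma \ref{descent} is Barry's, and the passage from $\M$ to $\M(t)$ goes back to Tignol \cite[Proposition 2.10]{Tig87}. We include proofs of these last two steps.

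\section{Notations and preliminaries}\label{secprel}

All fields have characteristic not $2$, and all quadratic forms are nondegenerate. We refer to \cite{EKM08} for quadratic forms, to \cite[\S16]{KMRT98} for biquaternion algebras and their Albert forms, and to \cite{GMS03} for residues in Galois cohomology.

Put $H^3(F)=H^3(F,\Q_2/\Z_2(2))$. This is a $2$-primary torsion group, and by \cite{MS82} its $2$-torsion subgroup is $H^3(F,\mu_2)$. Let $A$ be a central simple $F$-algebra with $2[A]=0$. For a subgroup $G\subset F^\times$, the cup products $(g)\cdot[A]$ with $g\in G$ form a subgroup $(G)\cdot[A]$ of $H^3(F)$. The group of reduced norms of a central simple algebra is generated by the norms from its finite splitting fields. It thus depends only on the Brauer class, and the projection formula gives
\begin{equation}\label{nrd}
(\Nrd u)\cdot[A]=0\qquad\text{for all } u\in A^\times.
\end{equation}

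Let $q$ be a $9$-dimensional quadratic form over $F$, let $X\subset\mathbf P^8$ be its quadric, and let $F(q)$ be the function field of $X$. We write
\[
R=F[x_1,\dots,x_9]/(q),\qquad L=\text{the field of fractions of }R.
\]
Then $F(q)$ consists of the homogeneous fractions of degree $0$, and $L=F(q)(x_1)$ is purely transcendental over $F(q)$. The ring $R$ is factorial by the Klein--Nagata theorem \cite{Sam64}, and $R^\times=F^\times$. So every $f\in F(q)^\times$ is a constant times a product of integer powers of homogeneous primes. The prime divisors of $X$ are the zero loci $Z_p$ of the homogeneous primes $p$. We say that $p$ \emph{splits} $A$ if the function field $F(Z_p)$ does. The residue map $\partial_p\colon H^3(F(q))\to\Br(F(Z_p))$ vanishes on classes that come from $F$, and
\begin{equation}\label{residue}
\partial_p\bigl((f)\cdot[A]\bigr)=v_p(f)\,[A_{F(Z_p)}],
\end{equation}
where $v_p(f)$ is the exponent of $p$ in $f$.

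We use two known theorems. Part (2) of the first is needed only for Theorem \ref{thmB}.

\begin{theorem}\label{quadric}
Let $q$ be a $9$-dimensional form over $F$.
\begin{enumerate}
\item \textup{(Arason \cite[Satz 5.6]{Ara75})} The map $H^3(F)\to H^3(F(q))$ is injective. Hence so is $H^3(F)\to H^3(L)$.
\item \textup{(Kahn--Rost--Sujatha \cite[Theorem 5]{KRS98})} A class in $H^3(F(q))$ that is killed by every $\partial_p$ comes from $H^3(F)$.
\end{enumerate}
\end{theorem}

Arason states (1) with coefficients $\mu_2$. This suffices, because a nonzero kernel would contain an element of order $2$.

\begin{theorem}\label{PK}
Let $A$ be a central simple $F$-algebra with $2[A]=0$.
\begin{enumerate}
\item \textup{(Peyre \cite{Pey95})} There is an isomorphism
\[
\CH^2(\SB(A))_\tors\simeq
\frac{\Ker\bigl(H^3(F)\to H^3(F(\SB(A)))\bigr)}{(F^\times)\cdot[A]}.
\]
\item \textup{(Karpenko \cite[Propositions 5.1 and 5.3]{Kar98})} This group is zero if $A$ has index at most $4$, or if $A$ is a decomposable division algebra.
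\end{enumerate}
\end{theorem}

We also use the standard isomorphisms $e_n\colon I^nF/I^{n+1}F\to H^n(F,\mu_2)$ for $n\le4$, which send Pfister forms to symbols \cite{Voe03,OVV07}.

\section{Reduced norms on a quadric}\label{secnorm}

In this section $q=\psi\perp\langle-1\rangle$, where $\psi$ is an $8$-dimensional form with split Clifford algebra $C(\psi)\simeq M_{16}(F)$. Thus
\[
R=P\oplus Py,\qquad P=F[x_1,\dots,x_8],\qquad y^2=\psi(x_1,\dots,x_8).
\]
Let $D$ be a central division $F$-algebra of degree $n$, and let $\Lambda=D\otimes_FR$, graded with $D$ in degree $0$. All modules are finitely generated left modules. We call a $\Lambda$-module \emph{extended} if it is isomorphic to $D\otimes_FV$ for some $R$-module $V$.

\begin{lemma}\label{filtration}
Let $N\neq0$ be a graded $\Lambda$-module that is free over $P$. Then $N$ has a graded submodule $N'\ne0$ such that $N'$ is extended and $N/N'$ is free over $P$.
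\end{lemma}

\begin{proof}
Put $\overline N=N/(x_1,\dots,x_8)N$. By the graded Nakayama lemma, homogeneous elements of $N$ whose images in $\overline N$ are linearly independent over $F$ are part of a $P$-basis of $N$. Let $W$ be the nonzero homogeneous component of $N$ of least degree.

Suppose first that $yw\notin\sum x_iW$ for some $w\in W$. Then $w$ and $yw$ have nonzero images in $\overline N$, of different degrees. As $D$ is a division algebra, $Dw+Dyw$ has dimension $2n^2$ over $F$ and injects into $\overline N$. So $N'=\Lambda w=P\cdot(Dw+Dyw)$ is $P$-free of rank $2n^2$, with $P$-free quotient. Comparing ranks gives $N'\simeq\Lambda$, which is extended.

Otherwise $yW\subset\sum x_iW$. Since $W$ injects into $\overline N$, the $\Lambda$-submodule $N'=PW$ is isomorphic to $P\otimes_FW$ and has $P$-free quotient. Write $yw=\sum x_i\gamma_i(w)$ for $w\in W$. The maps $\gamma_i\colon W\to W$ are uniquely determined, hence $D$-linear, and
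\[
(x_1\gamma_1+\dots+x_8\gamma_8)^2=\psi(x_1,\dots,x_8).
\]
They therefore make $W$ a module over $D\otimes_FC(\psi)\simeq M_{16}(D)$. The simple module of this algebra is $D\otimes_FF^{16}$, so $W\simeq D\otimes_FS$ for some $C(\psi)$-module $S$. Hence $N'\simeq D\otimes_F(P\otimes_FS)$, with $y$ acting on the second factor.
\end{proof}

Next we attach a determinant to $\Lambda$-modules, adapting the divisor of a module of \cite[Chap.~VII, \S4]{Bou}. For a torsion $R$-module $T$, put
\[
o(T)=\prod_pp^{\,\ell_p(T)}\in L^\times/F^\times,
\]
where $p$ runs over all primes of $R$ up to scalars and $\ell_p(T)$ is the length of $T_{(p)}$ over the discrete valuation ring $R_{(p)}$. The function $o$ is multiplicative on short exact sequences. If $\alpha$ is an injective endomorphism of a free $R$-module, elementary divisors over each $R_{(p)}$ give $o(\Coker\alpha)=\det_R\alpha$.

Call a $\Lambda$-module $M$ \emph{admissible} if its rank over $R$ is divisible by $n^2$. If two terms of a short exact sequence are admissible, so is the third. If $M$ is admissible, then $M\otimes_RL$ is free over the simple algebra $D_L$, so there is an injective $\Lambda$-linear map $j\colon\Lambda^r\to M$ with torsion cokernel. Define
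\[
\chi(M)=o(\Coker j)\in L^\times/G,\qquad
G=\{c\,(\Nrd u)^n\mid c\in F^\times,\ u\in D_L^\times\}.
\]

\begin{lemma}\label{chi}
The class $\chi(M)$ does not depend on $j$. It is multiplicative on short exact sequences of admissible modules, and it is trivial on extended modules.
\end{lemma}

\begin{proof}
An injective endomorphism $\alpha$ of $\Lambda^r$ is given by a matrix in $\mathrm{GL}_r(D_L)$, and $\det_R\alpha$ is the $n$th power of the reduced norm of this matrix. So $\det_R\alpha\in G$. The exact sequence
\[
0\to\Coker\alpha\to\Coker(j\alpha)\to\Coker j\to0
\]
then shows that $j$ and $j\alpha$ define the same class. Let $j'$ be another choice, and let $h\in R$ be a nonzero element that annihilates $\Coker j$. Then $j'\circ h=j\circ\alpha$ for some injective $\alpha$, so $j$ and $j'$ define the same class.

Given $0\to M_1\to M\to M_2\to0$, choose maps $j_1$, $j_2$ for $M_1$, $M_2$, and let $j$ be the sum of $j_1$ and a lift of $j_2$. By the snake lemma, $j$ is injective and $\Coker j$ is an extension of $\Coker j_2$ by $\Coker j_1$. This proves multiplicativity.

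If $M=D\otimes_FV$, choose a free submodule $R^r\subset V$ with torsion quotient $T$. Then $\chi(M)$ is the class of $o(D\otimes_FT)=o(T)^{n^2}$. It is trivial because $g^{n^2}=(\Nrd g)^n$ for $g\in L^\times$.
\end{proof}

\begin{proposition}\label{norm}
If a homogeneous prime $p\in R$ splits $D$, then $p\in F^\times\cdot\Nrd(D_L^\times)$.
\end{proposition}

\begin{proof}
Choose an element of rank one in $D_{F(Z_p)}\simeq M_n(F(Z_p))$, and clear its denominators to get a homogeneous element $e\in D\otimes_FR/pR$. The graded $\Lambda$-module $M=\Lambda e$ is killed by $p$ and has rank $n$ over $R/pR$. So $M$ is admissible, of rank $0$ over $R$, and $\chi(M)$ is the class of $o(M)=p^n$.

Take an exact sequence of graded $\Lambda$-modules
\[
0\to N\to E_7\to\dots\to E_0\to M\to0
\]
with the $E_i$ free. They are also free over $P$, so $N$ is free over $P$ by Hilbert's syzygy theorem. By Lemma \ref{filtration} and induction on the rank, $N$ has a finite filtration with extended quotients. The $E_i$ are extended too, so Lemma \ref{chi} gives $\chi(M)=1$.

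Thus $(p/\Nrd u)^n\in F^\times$ for some $u\in D_L^\times$. Since $R$ is factorial, $L^\times/F^\times$ is torsion-free. Hence $p/\Nrd u\in F^\times$.
\end{proof}

\begin{corollary}\label{inj1}
Let $q=\psi\perp\langle-1\rangle$ be as above, and let $A$ be a central simple $F$-algebra with $2[A]=0$. Then the map
\[
\frac{H^3(F)}{(F^\times)\cdot[A]}\longrightarrow\frac{H^3(F(q))}{(F(q)^\times)\cdot[A]}
\]
is injective.
\end{corollary}

\begin{proof}
Let $D$ be the division algebra in the class of $A$. Let $\xi\in H^3(F)$, and suppose that $\xi_{F(q)}=(f)\cdot[A]$. By \eqref{residue}, every prime $p$ with $v_p(f)$ odd splits $D$. Proposition \ref{norm} then gives $f=c\,g^2\Nrd u$ with $c\in F^\times$, $g\in L^\times$ and $u\in D_L^\times$. So $\xi_L=(c)\cdot[A_L]$ by \eqref{nrd}, and $\xi=(c)\cdot[A]$ by Theorem \ref{quadric}(1).
\end{proof}

\section{Biquaternion algebras and the degree 3 invariant}\label{secinv}

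This section is used only for Theorem \ref{thmB}. Now $q$ is any $9$-dimensional form over $F$. Corollary \ref{inj1} fails in this generality \cite[Corollary 5.2]{Bar14}. For biquaternion algebras, however, there is a substitute for Proposition \ref{norm}.

\begin{lemma}\label{biquat}
Let $B$ be a biquaternion division algebra over $F$. If a homogeneous prime $p\in R$ splits $B$, then $(p)\cdot[B]=(c)\cdot[B]$ in $H^3(L)$ for some $c\in F^\times$.
\end{lemma}

\begin{proof}
Let $d=\deg p$. The variety $Z_p\subset\mathbf P^8$ has dimension $6$ and degree $2d$. The field $F$ is infinite, so a general linear projection makes $F(Z_p)$ an extension of degree $2d$ of $F(\mathbf P^6)$. Over the latter field $B$ still has index $4$. Hence $4$ divides $2d$, and $d$ is even.

Put $g=p/x_1^d\in F(q)^\times$. All residues of $(g)\cdot[B]$ vanish by \eqref{residue}. By Theorem \ref{quadric}(2), $(g)\cdot[B]=\eta_{F(q)}$ for some $\eta\in H^3(F)$. Let $E=F(\SB(B))$. Then $\eta_{E(q)}=0$, so $\eta_E=0$ by Theorem \ref{quadric}(1). Theorem \ref{PK} now gives $\eta=(c)\cdot[B]$ with $c\in F^\times$. Finally, $p$ and $g$ differ by a square in $L$.
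\end{proof}

For the rest of the section, $K=F(\sqrt a)$ is a quadratic field extension, and $A$ is a central simple $F$-algebra with $2[A]=0$ such that $A_K$ is Brauer equivalent to a biquaternion algebra $B$. We write $z\mapsto\bar z$ for the conjugation and $N(z)=z\bar z$ for the norm of $K/F$ and of its scalar extensions.

\begin{proposition}\label{inj2}
If $B$ is a division algebra, then the map
\[
\frac{H^3(F)}{(N(K^\times))\cdot[A]}\longrightarrow
\frac{H^3(F(q))}{(N(K(q)^\times))\cdot[A]}
\]
is injective.
\end{proposition}

\begin{proof}
Let $\xi\in H^3(F)$, and suppose that $\xi_{F(q)}=(N(f))\cdot[A]$ with $f\in K(q)^\times$. By Hilbert's Theorem 90, the primes of the factorial ring $R\otimes_FK$ have a set of representatives that is stable under conjugation. Write $f=c\prod p^{v_p(f)}$ with these representatives and $c\in K^\times$. A prime $p=\bar p$ contributes a square to $N(f)$. A pair $p\neq\bar p$ contributes $N(p)$ to the power $v_p(f)+v_{\bar p}(f)=v_p(f\bar f)$. Therefore
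\[
N(f)\equiv N(c\,p_1\cdots p_k)\pmod{L^{\times2}},
\]
where the $p_i$ are homogeneous primes with $v_{p_i}(f\bar f)$ odd.

Since $\xi_{K(q)}=(f\bar f)\cdot[B]$, each $p_i$ splits $B$ by \eqref{residue}. Lemma \ref{biquat}, applied over $K$, gives $c_i\in K^\times$ with $(p_i)\cdot[B]=(c_i)\cdot[B]$ over $L(\sqrt a)$. Corestriction to $L$ yields $(N(p_i))\cdot[A]=(N(c_i))\cdot[A]$. So $\xi=(N(c\,c_1\cdots c_k))\cdot[A]$ holds over $L$, and hence over $F$ by Theorem \ref{quadric}(1).
\end{proof}

\begin{remark}
In \cite[\S5.2]{Bar14} the corresponding injection is deduced from Theorem A.9 of the appendix, applied to the Weil transfer $Y$ of $\SB(B)$. Hypothesis (4) of that theorem would require $\CH^1(Y_K)\to\CH^1(Y_{K(\SB(B))})$ to be bijective. This fails when $B$ is not split, since $Y_K\simeq\SB(B)\times\SB(B)$ then has no line bundle of bidegree $(1,0)$. Proposition \ref{inj2} supplies the injection needed there.
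\end{remark}

We now recall the invariant of \cite[\S4]{Bar14}. Let $\varphi$ be an Albert form of $B$. Let $s_*$ be the transfer for the linear form $s\colon K\to F$ with $s(1)=0$ and $s(\sqrt a)=1$. It maps $I^nK$ to $I^nF$ and induces the corestriction through $e_2$ and $e_3$ \cite{Ara75}. Since $e_2(s_*\varphi)=\cor[A_K]=2[A]=0$, the form $s_*\varphi$ lies in $I^3F$. Put
\[
\delta=e_3(s_*\varphi)\in H^3(F).
\]
The formation of $\delta$ commutes with extensions of $F$ in which $a$ remains a nonsquare.

\begin{lemma}[Barry]\label{descent}
The following conditions are equivalent, and they hold if $B$ is not a division algebra:
\begin{enumerate}
\item[(i)] $\delta\in(N(K^\times))\cdot[A]$;
\item[(ii)] $[A]=[(a,b)]+[Q_1]+[Q_2]$ for some $b\in F^\times$ and some quaternion $F$-algebras $Q_1,Q_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in K^\times$, the Witt class $\varphi-\lambda\varphi$ lies in $I^3K$ and has invariant $(\lambda)\cdot[B]$. So $s_*(\lambda\varphi)\in I^3F$ and
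\[
e_3(s_*(\lambda\varphi))=\delta+(N(\lambda))\cdot[A].
\]
By the Arason--Pfister Hauptsatz, a $12$-dimensional form in $I^4F$ is hyperbolic. Thus (i) holds if and only if $s_*(\lambda\varphi)$ is hyperbolic for some $\lambda$. A form over $K$ has hyperbolic transfer if and only if it is defined over $F$ \cite[\S34]{EKM08}. So (i) says that $\varphi$ is similar to $(\varphi_0)_K$ for some $6$-dimensional form $\varphi_0$ over $F$.

The discriminant of such a $\varphi_0$ is $1$ or $a$. Multiplying one diagonal coefficient by $a$ if necessary, we may assume that it is $1$. Then $\varphi_0$ is an Albert form of some $Q_1\otimes Q_2$. By Jacobson's theorem \cite[(16.3)]{KMRT98}, biquaternion algebras are isomorphic if and only if their Albert forms are similar. Hence (i) says that $K$ splits $[A]-[Q_1]-[Q_2]$ for some $Q_1,Q_2$, which is (ii).

If $B$ is not a division algebra, then $\varphi$ is isotropic, so some $\lambda\varphi$ contains $\langle1,-1,1\rangle$. This subform has hyperbolic transfer. The anisotropic part of $s_*(\lambda\varphi)\in I^3F$ then has dimension at most $6$, and it vanishes by the Hauptsatz.
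\end{proof}

\section{Proofs of the main statements}

For a set $\mathcal Q$ of $9$-dimensional forms over a field $E$, let $E(\mathcal Q)$ be the free composite of the fields $E(q)$, $q\in\mathcal Q$. It is the directed union of the fields $E(q_1)\cdots(q_k)$ with $q_i\in\mathcal Q$. Galois cohomology commutes with directed unions of fields. So if a relation $\xi=(f)\cdot[A]$ or $\xi=(N(f))\cdot[A]$ holds over such a union, it holds over one of its members.

\subsection{Proof of Theorem \ref{thmA}}
Let $A$ have degree $8$ and exponent $2$. Write $[A]=e_2(\rho)$ with $\rho\in I^2F$ anisotropic. Then $\dim\rho\le8$, so $e_2(\rho)$ is a sum of three quaternion classes. Comparing degrees, we see that $A$ is a tensor product of three quaternion algebras.\qed

\subsection{Proof of Theorem \ref{thmB}}\label{secB}
The centralizer $B$ of $K$ in $A$ is a biquaternion algebra Brauer equivalent to $A_K$, so Section \ref{secinv} applies. If condition (ii) of Lemma \ref{descent} held, we would have $A\simeq(a,b)\otimes Q_1\otimes Q_2$, and $K$ would lie in a quaternion subalgebra by the Skolem--Noether theorem. Hence $E=F$ has the property
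\begin{equation}\label{propB}
a\notin E^{\times2}\quad\text{and}\quad\delta_E\notin\bigl(N(E(\sqrt a)^\times)\bigr)\cdot[A].
\end{equation}
If an extension $E$ of $F$ has this property, then $B_{E(\sqrt a)}$ is a division algebra by Lemma \ref{descent}. Let $q$ be a $9$-dimensional form over $E$. Since $E$ is algebraically closed in $E(q)$, Proposition \ref{inj2} shows that $E(q)$ has the property too.

Let $F_0=F$ and $F_{i+1}=F_i(\mathcal Q_i)$, where $\mathcal Q_i$ is the set of all $9$-dimensional diagonal forms over $F_i$. The field $\M=\bigcup F_i$ satisfies \eqref{propB}, and $u(\M)\le8$. Since $\delta_\M\ne0$, the group $I^3\M$ is nonzero. So $u(\M)=8$ by the Hauptsatz.

We claim that $[A]+(a,t)$ is not a sum of three quaternion classes, even over $\M((t))$. Suppose that it is. Each of the three classes has the form $(v,w)$ or $(v,wt)$ with $v,w\in\M^\times$. By the identity
\[
(v,wt)+(v',w't)=(vv',wt)+(v',ww'),
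\]
we may assume that at most one has the second form. The residue of $[A]+(a,t)$ at $t$ is the nontrivial square class of $a$. So there is exactly one, and it equals $(a,bt)$ for some $b\in\M^\times$. Therefore $[A]=(a,b)+[Q_1]+[Q_2]$ over $\M((t))$, with $Q_1,Q_2$ defined over $\M$. As $\Br(\M)$ injects into $\Br(\M((t)))$, this holds over $\M$. By Lemma \ref{descent} this contradicts \eqref{propB}, and the claim follows.

Let $A'$ be the division $\M(t)$-algebra with class $[A]+(a,t)$. Over the quadratic extension $\M(\sqrt a)(t)$ it becomes Brauer equivalent to $B$, so $\deg A'$ divides $8$. By the claim and Albert's theorem, $A'$ has degree $8$ and exponent $2$ and is indecomposable.\qed

\subsection{Proof of Theorem \ref{thmC}}\label{secC}
By Theorem \ref{PK}(1), there is a class $\xi\in H^3(F)$ that vanishes over $F(\SB(A))$ and for which $E=F$ has the property
\begin{equation}\label{propC}
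\xi_E\notin(E^\times)\cdot[A].
\end{equation}
This property passes from $E$ to two kinds of extensions.

First, let $E'/E$ be separable of odd degree $m$. If $\xi_{E'}=(f)\cdot[A]$, corestriction gives $m\xi_E=(N_{E'/E}(f))\cdot[A]$. This contradicts \eqref{propC}, because $H^3(E)$ is $2$-primary.

Second, let $a,b,c,d\in E^\times$ and
\begin{equation}\label{neighbour}
q=d\pf{a,b,c}\perp\langle-1\rangle.
\end{equation}
The form $\psi=d\pf{a,b,c}$ lies in $I^3E$, so $C(\psi)$ is split. Hence $E(q)$ satisfies \eqref{propC} by Corollary \ref{inj1}. Moreover $-q$ is a subform of the Pfister form $\pf{a,b,c,d}=\pf{a,b,c}\perp-d\pf{a,b,c}$. So the symbol $(a)\cdot(b)\cdot(c)\cdot(d)$ vanishes over $E(q)$.

Let $F_0=F$. Let $F_{2i+1}$ be the fixed field of a Sylow $2$-subgroup of the absolute Galois group of $F_{2i}$; it is a directed union of separable extensions of odd degree. Let $F_{2i+2}=F_{2i+1}(\mathcal Q_i)$, where $\mathcal Q_i$ is the set of all forms \eqref{neighbour} over $F_{2i+1}$. Then $\M=\bigcup F_i$ satisfies \eqref{propC}.

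The absolute Galois group of $\M$ is a pro-$2$-group, since this is true of every $F_{2i+1}$. The group $H^4(\M,\mu_2)$ is generated by symbols, so it is zero. Hence $cd_2(\M)\le3$ by \cite[Chap.~I, Proposition 21]{Ser97}. Equality holds because $\xi_\M\ne0$.

Finally, $\xi_\M$ vanishes over $\M(\SB(A))$ and does not lie in $(\M^\times)\cdot[A]$. By Theorem \ref{PK}, $A_\M$ is an indecomposable division algebra.\qed

\end{document}
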